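\documentclass[pra,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\Tr}{Tr}
\begin{document}
\title{Optimal interpolation of the full counting statistics of postselected measurement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The output of a postselected measurement is usually described by a few weak values, through an expansion in the coupling. Here it is determined how well the weak values up to any order $K$ fix the whole statistics, for arbitrary coupling and arbitrary probe. The answer is governed by one number, $E_K$, the error of the best polynomial approximation to the displaced probe state. An interpolation formula gives the statistics of every observable with error at most $E_K/\sqrt P$, where $P$ is the postselection probability. For a pure probe and $P$ below an explicit value, no formula improves this worst-case error by more than a factor five. The square of $E_K$ is exactly the largest probability of a postselection for which all these weak values vanish. Sharp asymptotics are found at weak and strong coupling, and two-sided bounds at every coupling for a Gaussian probe. For observables with $d$ eigenvalues, an interpolation valid for all postselections exists if and only if $K\ge d-1$. Thus one complex and one real parameter describe a two-level system, but not a spin 1.
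\end{abstract}
\maketitle

\section{Introduction}
A probe that interacts with a postselected system is left in a superposition of displaced copies of its initial state, one for each eigenvalue of the measured observable $\hat A$. The copies interfere. When they nearly cancel, the postselection seldom succeeds, and what survives may look very different from any one of them. The weak value of Aharonov, Albert, and Vaidman \cite{AAV} summarizes this interference by one complex number. Duck, Stevenson, and Sudarshan \cite{Duck} soon examined when this summary fails, and the question gained practical weight with the amplification experiments \cite{Hosten,Dixon}, which use nearly orthogonal pre- and postselected states. Wu and Li \cite{WuLi} introduced weak values of higher order to treat this regime.

Di Lorenzo \cite{DL} considered the full counting statistics of an arbitrary observable of the probe. He interpolated the characteristic function by a ratio of quadratic polynomials in the coupling $\lambda$. Its coefficients contain the weak value $A^w$, a real number $B^w$ and, in special cases, a further complex number $C^w$, and it was proposed for the whole range of postselection. Kofman, Ashhab, and Nori \cite{Kofman} obtained formulas of the same kind, and Ref.~\cite{DLE} extended them to interactions of finite duration. Exact results are available for two-level observables \cite{Nakamura,PangOrth}, while Pang \emph{et al.} \cite{PangVar} showed that the largest output depends on the number of eigenvalues. As for the error, Vaidman \emph{et al.} \cite{Vaidman} computed the leading term of the Bures distance for fixed pre- and postselected states, and Bauml \cite{Bauml} proved convergence in norm as $\lambda\to0$ for Gaussian and qubit probes. Finite coupling remains under study \cite{Hanashiro,Andrei}. To our knowledge, none of these works determines the accuracy that a given set of weak values can deliver, whatever formula is built from them.

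Here we determine it. Let $R_K(P)$ be the smallest worst-case error in the conditional state of the probe that can be reached with the weak values up to order $K$, among experiments whose postselection has probability at least $P$. We prove that
\begin{equation}\label{main}
\frac15\min\Big\{1,\frac{E_K}{\sqrt P}\Big\}\le R_K(P)\le\min\Big\{1,\frac{E_K}{\sqrt P}\Big\},
\end{equation}
where $E_K$, defined in Eq.~\eqref{EK}, depends only on the probe and the coupling. The upper bound holds for every probe, coupling, order and $P$. The lower bound holds for every pure probe, coupling and order, when $P\le P_0/2$, with $P_0$ given in Eq.~\eqref{P0}. We then evaluate $E_K$, and find how the error changes when the number of eigenvalues is limited. The two-parameter formula of Ref.~\cite{DL} is the case $K=1$. It acquires a rigorous error bound, and its validity over the whole range of postselection turns out to be special to two-level observables.

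The mathematical tools are not new. Bounding an error by two objects with the same data is the basic step of optimal recovery \cite{MR}. The duality between matching moments and best polynomial approximation is used in statistics \cite{CaiLow}, and recently for the correction of coherent noise \cite{Chowdhury}. Chebyshev expansions of propagators go back to Ref.~\cite{TalEzer}.

\section{Postselected measurement of arbitrary strength}
System and probe interact through $e^{i\lambda\hat A\hat q}$, with $\lambda>0$. We take $\hat A$ bounded and, after a shift and a rescaling, with spectrum in $[-1,1]$. The dimension of the system is arbitrary. The system is prepared in $\hat\rho_i$, and the postselection is described by an operator $0\le\hat F\le1$. In the notation of Ref.~\cite{DL}, $\hat F=W\hat\rho_f$. We call the triple $(\hat A,\hat\rho_i,\hat F)$ an \emph{experiment}. The probe is prepared in $\hat\rho_0$, and $\hat q$ is any of its observables. A bar denotes the average in $\hat\rho_0$.

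Let $|i\rangle$ and $\psi$ be purifications of $\hat\rho_i$ and $\hat\rho_0$, and put $\psi_a=e^{i\lambda a\hat q}\psi$. All the statistics is contained in the vector
\begin{equation}\label{Psi}
\Psi=\hat F^{1/2}e^{i\lambda\hat A\hat q}\,|i\rangle\otimes\psi .
\end{equation}
The postselection succeeds with probability $P_f=\|\Psi\|^2$. The conditional state $\hat\rho$ of the probe is the reduced state of $\Psi/\|\Psi\|$, and an observable $\hat o$ has the characteristic function $Z(\chi)=\Tr\{e^{i\chi\hat o}\hat\rho\}$.

We measure errors by the distance
\begin{equation}
D(\hat\rho,\hat\rho')=\Big[1-\big(\Tr|\hat\rho^{1/2}\hat\rho'^{1/2}|\big)^2\Big]^{1/2}.
\end{equation}
It is a metric, it does not increase under partial traces, and it is at least as large as the trace distance. For pure states both distances equal the sine of the angle between the vectors \cite{Gilchrist}. Hence the distributions of any $\hat o$ in the two states differ by at most $D$ in total variation, and $|Z(\chi)-Z'(\chi)|\le2D$ for all $\chi$.

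We shall need some experiments with pure pre- and postselection. Take finitely many points $a\in[-1,1]$ and nonzero amplitudes $c_a$ with $S=\sum_a|c_a|\le1$. Set $\hat A|a\rangle=a|a\rangle$, $\langle a|i\rangle=(|c_a|/S)^{1/2}$, and $\hat F=|f\rangle\langle f|$ with $\langle f|a\rangle=c_a(S/|c_a|)^{1/2}$. Then $\langle f|f\rangle=S^2\le1$, so this is an experiment. Apart from a fixed unit vector of the system, it gives
\begin{equation}\label{pure}
\Psi=\sum_ac_a\psi_a .
\end{equation}
For the two points $a=\pm1$ we have
\begin{equation}\label{P0}
\|c_1\psi_1+c_{-1}\psi_{-1}\|^2\ge P_0\,(|c_1|+|c_{-1}|)^2,\qquad
P_0:=\tfrac12\Big(1-\big|\overline{e^{2i\lambda q}}\big|\Big),
\end{equation}
because the smaller eigenvalue of the Gram matrix of $\psi_{\pm1}$ is $2P_0$. Thus a two-level system can produce any vector of squared norm at most $P_0$ in the plane spanned by $\psi_{\pm1}$. If $\hat q$ has a finite spread $\Delta q>0$, then $P_0\simeq\lambda^2\Delta q^2$ at weak coupling. If $\hat q$ has a probability density, then $P_0\to1/2$ at strong coupling.

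\section{Normal weak values and dark postselections}
Up to the common factor $W$, the normal weak values of Ref.~\cite{DL} are
\begin{equation}
\alpha_{j,k}=\Tr\{\hat A^j\hat F\hat A^k\hat\rho_i\}=\langle u_j|u_k\rangle,\qquad
u_k:=\hat F^{1/2}\hat A^k|i\rangle .
\end{equation}
For the experiments of Eq.~\eqref{pure}, $\alpha_{j,k}=m_j^*m_k$, with the moments $m_k=\sum_ac_aa^k$. By the weak values \emph{up to order $K$} we mean those with $j,k\le K$. Throughout,
\[n:=K+1 .\]
Apart from a common scale, these weak values amount to $n^2-1$ real numbers. For $K=1$ they give $A^w=\alpha_{0,1}/\alpha_{0,0}$ and $B^w=\alpha_{1,1}/\alpha_{0,0}$, while $C^w=\alpha_{0,2}/\alpha_{0,0}$.

A \emph{prediction of order $K$} is any rule that assigns a state $\hat\rho'$ of the probe to the weak values up to order $K$. It may depend in any way on $\lambda$ and on the probe. The quantity in Eq.~\eqref{main} is
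\begin{equation}
R_K(P)=\inf_{\text{predictions}}\ \sup_{\text{experiments with }P_f\ge P}D(\hat\rho,\hat\rho').
\end{equation}
It is a nonincreasing function of $P$. If two experiments with $P_f\ge P$ have the same weak values up to order $K$, then by the triangle inequality $R_K(P)$ is at least half the distance between their conditional states.

Now let $f_0,\dots,f_K$ be functions of $q$ with $\overline{|f_k|^2}<\infty$, and define
\begin{equation}\label{EK}
r_a=\psi_a-\sum_{k=0}^Ka^kf_k(\hat q)\psi,\qquad
\delta[f]=\max_{|a|\le1}\|r_a\|,\qquad
E_K=\min_f\delta[f].
\end{equation}
The minimum exists, since $\delta$ is a continuous, convex and coercive function on a Hilbert space. It depends only on $K$ and on the distribution of $\lambda\hat q$. The choice $f=0$ shows that $E_K\le1$.

The vector $\Phi=\sum_ku_k\otimes f_k(\hat q)\psi$ approximates $\Psi$. Indeed, with $\hat\Pi$ the spectral measure of $\hat A$, we have $\Psi-\Phi=\hat F^{1/2}\int d\hat\Pi(a)|i\rangle\otimes r_a$. Since $\hat F\le1$ and different spectral subspaces are orthogonal,
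\begin{equation}\label{rem}
\|\Psi-\Phi\|^2\le\int\langle i|d\hat\Pi(a)|i\rangle\,\|r_a\|^2\le\delta[f]^2 .
\end{equation}

We call an experiment \emph{dark} if all its weak values up to order $K$ vanish. Then $u_0=\dots=u_K=0$, so $\Phi=0$, and Eq.~\eqref{rem} gives $P_f\le E_K^2$.

This bound is attained. For a probability measure $\nu$ on $[-1,1]$, consider $\int d\nu(a)\|r_a\|^2$. It is affine and continuous in $\nu$, which ranges over a weakly compact convex set, and it is convex and continuous in $f$. Under these conditions the minimax theorem \cite{Sion} allows one to exchange the maximum over $\nu$ and the minimum over $f$. Therefore
\begin{equation}\label{dual}
E_K^2=\max_\nu\min_f\int d\nu(a)\,\|r_a\|^2 .
\end{equation}
Take a maximizing $\nu$. Let the system have the Hilbert space $L^2(\nu)$, let $\hat A$ be multiplication by $a$, and let $|i\rangle$ be the constant function $1$. Let $\hat F$ project on the orthogonal complement of the polynomials of degree at most $K$. This experiment is dark. Its vector $\Psi$ is the residual of the least-squares polynomial fit of $a\mapsto\psi_a$, so $\|\Psi\|^2$ is the right side of Eq.~\eqref{dual}. We have obtained the exact relation
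\begin{equation}\label{dark}
\max_{\text{dark experiments}}P_f=E_K^2 .
\end{equation}
Notice that in a dark experiment $\alpha_{j,k}=0$ as soon as \emph{one} of the indices is at most $K$.

\section{Characteristic function for any observable}
\subsection{Interpolation formula}
The reduced state of $\Phi$ involves the system only through the weak values up to order $K$. It defines the prediction
\begin{equation}\label{rhoK}
\hat\rho_K=\frac1{N_K}\sum_{j,k=0}^K\alpha_{j,k}\,f_k(\hat q)\hat\rho_0f_j(\hat q)^\dagger,\qquad
N_K=\|\Phi\|^2=\sum_{j,k=0}^K\alpha_{j,k}\overline{f_j^*f_k},
\end{equation}
which is always a positive operator. If $N_K=0$ we choose any state. The predicted characteristic function is
\begin{equation}\label{ZK}
Z_K(\chi)=\frac1{N_K}\sum_{j,k=0}^K\alpha_{j,k}\,\overline{f_j(\hat q)^\dagger e^{i\chi\hat o}f_k(\hat q)} .
\end{equation}
The angle $\theta$ between the rays of $\Psi$ and $\Phi$ obeys $\sin\theta\le\|\Psi-\Phi\|/\|\Psi\|$. By Eq.~\eqref{rem}, for every experiment,
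\begin{equation}\label{upper}
D(\hat\rho,\hat\rho_K)\le\frac{\delta[f]}{\sqrt{P_f}},\qquad
|Z(\chi)-Z_K(\chi)|\le\frac{2\delta[f]}{\sqrt{P_f}},\qquad
\big|\sqrt{P_f}-\sqrt{N_K}\big|\le\delta[f].
\end{equation}
The first two bounds are trivially true if $\Phi=0$. Choosing the optimal $f$ proves the upper bound in Eq.~\eqref{main}.

Averages of unbounded observables are controlled as well. Let $x,y$ be the normalized $\Psi,\Phi$, and let $o_x,o_y$ be the corresponding averages of $\hat o$, with finite spreads $\Delta_x,\Delta_y$. Then
\[(o_x-o_y)\langle x|y\rangle=\langle x|(\hat o-o_y)y\rangle-\langle(\hat o-o_x)x|y\rangle .\]
Since $(\hat o-o_y)y\perp y$ and $(\hat o-o_x)x\perp x$, it follows that $|o_x-o_y|\le(\Delta_x+\Delta_y)\tan\theta$. Replacing $\hat o$ by $\hat o^j$ covers every moment.

Explicit choices of $f$ come from interpolating $e^{ixa}$, with $x=\lambda q$, at $n$ nodes $b_l\in[-1,1]$, which may coincide. By the Hermite--Genocchi formula \cite{deBoor}, the remainder is
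\begin{equation}\label{HG}
h_x(a)=(ix)^n\prod_{l=1}^n(a-b_l)\int dt\,e^{ix(t_0a+t_1b_1+\dots+t_nb_n)},
\end{equation}
where the integral runs over the simplex $t_l\ge0$, $\sum_lt_l=1$, of volume $1/n!$.

If all nodes are zero, then $f_k=(i\lambda q)^k/k!$ and $\delta[f]\le\lambda^n(\overline{q^{2n}})^{1/2}/n!$. For $K=1$, Eq.~\eqref{ZK} is then the formula of Ref.~\cite{DL} in terms of $A^w$ and $B^w$. Its error is therefore at most $\lambda^2(\overline{q^4})^{1/2}/(2\sqrt{P_f})$.

The Chebyshev nodes $b_l=\cos[(2l-1)\pi/2n]$ give a better bound. With $\ell_l$ the Lagrange polynomials of the nodes, Eq.~\eqref{rhoK} becomes
\begin{equation}\label{cheb}
\hat\rho_K=\frac1{N_K}\sum_{l,l'=1}^n\Tr\{\ell_l(\hat A)\hat F\ell_{l'}(\hat A)\hat\rho_i\}\;
e^{i\lambda b_{l'}\hat q}\hat\rho_0e^{-i\lambda b_l\hat q}.
\end{equation}
This is a finite sum of displaced copies of the probe, and it requires no moments of $\hat q$. For these nodes the product in Eq.~\eqref{HG} is at most $2^{-K}$ in modulus, and $\sum_l|\ell_l(a)|\le1+(2/\pi)\ln n$ on $[-1,1]$ \cite{Rivlin}. Interpolation reproduces the optimal polynomial, so it amplifies the optimal remainder by at most $1+\max_a\sum_l|\ell_l(a)|$. Hence
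\begin{equation}\label{epsK}
\delta[f]\le\varepsilon_K:=\frac{\lambda^n(\overline{q^{2n}})^{1/2}}{2^K\,n!},\qquad
\delta[f]\le\Big(2+\frac2\pi\ln n\Big)E_K .
\end{equation}
The single formula \eqref{cheb} is thus within a logarithmic factor of $E_K$ for all probes and couplings.

\subsection{Optimality}
Let the probe be pure, $0<P\le P_0/2$, and $E_K>0$. Let $\hat\rho_d$ be the conditional state of the dark experiment that attains Eq.~\eqref{dark}. The plane spanned by $\psi_{\pm1}$ contains two orthonormal vectors, and one of them, $\phi$, satisfies $\langle\phi|\hat\rho_d|\phi\rangle\le1/2$. By Eq.~\eqref{P0}, a two-level experiment produces $\sqrt{2P}\,\phi$.

Form the direct sum of the two-level system and the dark one, and preselect the equal mixture of their initial states. Consider two postselections. The first is that of the two-level experiment, extended by zero. The second is the direct sum of both. The unnormalized conditional states are
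\begin{equation}\label{pair}
P|\phi\rangle\langle\phi|\qquad\text{and}\qquad P|\phi\rangle\langle\phi|+\tfrac12E_K^2\,\hat\rho_d .
\end{equation}
Both experiments have $P_f\ge P$. They have the same weak values up to order $K$, since the dark part contributes none. The squared distance between the normalized states is
\[
D^2=\frac{E_K^2}{2P+E_K^2}\big(1-\langle\phi|\hat\rho_d|\phi\rangle\big)\ge\frac{E_K^2}{4P+2E_K^2}.
\]
Consequently
\begin{equation}\label{lower}
R_K(P)\ge\frac{E_K}{\sqrt{16P+8E_K^2}}\ge\frac15\min\Big\{1,\frac{E_K}{\sqrt P}\Big\},
\end{equation}
which completes the proof of Eq.~\eqref{main}.

The two experiments share $\hat A$, $\hat\rho_i$, and all $\alpha_{j,k}$ with $\min(j,k)\le K$. The bound therefore persists if a prediction uses all this information. In particular it covers the complete expansion in $\lambda$ through order $2K+1$. For $K=1$, adding $C^w$ cannot remove the error.

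A weaker bound holds for mixed probes, and for one observable $\hat o$ chosen in advance. Put $s=\overline{\sin^2\lambda q}$, assumed positive, and $\hat\rho_1=\sin(\lambda\hat q)\hat\rho_0\sin(\lambda\hat q)/s$. Let $\vartheta$ be the total variation distance between the distributions of $\hat o$ in $\hat\rho_0$ and $\hat\rho_1$. These two states are produced with probabilities $1$ and $s$ by the amplitudes $c_0=1$ and $c_{\pm1}=\pm1/2$, respectively. For one of them, the distribution of $\hat o$ is at a distance at least $\vartheta/2$ from that in $\hat\rho_d$. If $P\le s/2$, we may use this state in place of $\phi$ in Eq.~\eqref{pair}. It follows that any rule for the distribution of $\hat o$, based on the same information, errs in total variation by at least
\begin{equation}\label{fixed}
\frac\vartheta4\,\frac{E_K^2}{2P+E_K^2}
\end{equation}
in some experiment with $P_f\ge P$. For a pure, centered Gaussian probe, and for either $\hat q$ or the readout $\hat p$, one has $\vartheta\to(2/\pi e)^{1/2}$ as $\lambda\to0$.

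Within the stated ranges of $P$, the condition $P\gg E_K^2$ is thus both sufficient and necessary for the weak values up to order $K$ to determine the statistics.

\section{Dependence on the coupling}
\subsection{Weak coupling}
Suppose that $0<\overline{q^{2n}}<\infty$. Let $c_j$ be $2^{-K}$ times the weights of the divided difference on the $n+1$ points $a_j=\cos(j\pi/n)$, $j=0,\dots,n$. Their moments vanish up to order $K$. The Chebyshev polynomial $T_n$ has leading coefficient $2^K$, and $T_n(a_j)=(-1)^j$ is the sign of $c_j$. Hence $\sum_j|c_j|=\sum_jc_jT_n(a_j)=1$. The Hermite--Genocchi formula gives
\[
w:=\sum_jc_j\psi_{a_j}=2^{-K}(i\lambda\hat q)^n\int dt\,e^{i\lambda\hat q\sum_jt_ja_j}\psi ,
\]
so $\|w\|/\varepsilon_K\to1$ as $\lambda\to0$, by dominated convergence. Moreover $w=\sum_jc_jr_{a_j}$ for any $f$, so $\|w\|\le E_K\le\varepsilon_K$. Thus $E_K/\varepsilon_K\to1$.

In this regime the factor five in Eq.~\eqref{main} can be removed. Let the probe be pure, with $\Delta q>0$, and let $P<P_0$. In the plane of $\psi_{\pm1}$ choose $v\perp w$ with $\|v\|^2=P$. By Eq.~\eqref{P0}, the moduli of its amplitudes sum to at most $t=(P/P_0)^{1/2}$. Hence both vectors $v\pm(1-t)w$ are of the form \eqref{pure}. They have the same moments up to order $K$, and $P_f\ge P$. Their distance is $2y/(1+y^2)$, with $y=(1-t)\|w\|/\sqrt P$. Therefore $R_K(P)\ge y/(1+y^2)$, and for $K\ge1$
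\begin{equation}\label{sharp}
R_K(P)=[1+o(1)]\,\frac{\lambda^{n}(\overline{q^{2n}})^{1/2}}{2^K\,n!\,\sqrt P}
\qquad\text{as }\lambda\to0\text{ with }\lambda^{2n}\ll P\ll\lambda^2 .
\end{equation}
The two states are pure, so the same result holds for the trace distance. By Eq.~\eqref{epsK}, the formula \eqref{cheb} attains this constant.

\subsection{Special case: Gaussian probe}
Let $\hat q$ have a centered normal distribution, and put $g=\lambda\Delta q$. We use the expansion $e^{ixa}=J_0(x)+2\sum_{k\ge1}i^kJ_k(x)T_k(a)$ in Bessel functions. Truncating it gives an upper bound on $E_K$. Inserting $d\nu=da/(\pi\sqrt{1-a^2})$ in Eq.~\eqref{dual} gives a lower one. With $\|J_k\|^2=\overline{J_k(\lambda q)^2}$,
\begin{equation}\label{bessel}
\sqrt2\,\|J_n\|\le E_K\le2\sum_{k\ge n}\|J_k\| .
\end{equation}
Both sides will be expressed through
\begin{equation}
\Lambda(s)=\max_\tau\big[n\tau-s(\cosh\tau-1)\big]=n\,\mathrm{arsinh}\frac ns-\sqrt{n^2+s^2}+s .
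\end{equation}
The maximum is at $\sinh\tau=n/s$. We note that $0\le\Lambda(s)\le n^2/2s$ and $\Lambda'(s)\ge-n/s$. We first take $g\le n$.

For the upper bound, shift the contour in $J_k(x)=\int_{-\pi}^\pi e^{ix\sin\varphi-ik\varphi}d\varphi/2\pi$ by $-it$, with $t>0$. This gives
\begin{equation}\label{shift}
|J_k(x)|\le e^{-kt}\int_{-\pi}^\pi\frac{d\varphi}{2\pi}\,e^{x\cos\varphi\sinh t}.
\end{equation}
By Minkowski's inequality and the Gaussian average, $\|J_k\|\le e^{g^2\sinh^2t-kt}$. Choose $\sinh2t=n/g^2$. Then $g^2\sinh^2t-nt=-\Lambda(g^2)/2$, and $t\ge0.44/n$. Summing the geometric series in Eq.~\eqref{bessel}, with $(1-e^{-t})^{-1}\le1+1/t$, we find $E_K\le7n\,e^{-\Lambda(g^2)/2}$.

For the lower bound, square the integral for $J_n$, average over $q$, and integrate over the difference of the two angles. The result is
\begin{equation}\label{JI}
\|J_n\|^2=\frac2\pi\int_0^{\pi/2}du\,e^{-s}I_n(s),\qquad s=g^2\cos^2u ,
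\end{equation}
with $I_n$ the modified Bessel function. Let $\sinh\tau=n/s$ and $y_\pm=se^{\pm\tau}/2$, so that $y_+-y_-=n$ and $V:=y_++y_-=\sqrt{n^2+s^2}$. Write $p(j;y)=e^{-y}y^j/j!$ for the Poisson law. The power series of $I_n$ reads
\[
e^{-s}I_n(s)=e^{-\Lambda(s)}\sum_{j\ge0}p(j+n;y_+)\,p(j;y_-).
\]
Keep only $j=\lfloor y_-\rfloor$, for which both factors are at their modes. By Chebyshev's inequality, a Poisson law puts mass at least $3/4$ on at most $1+4\sqrt y$ integers. Its mode therefore has probability at least $3/[4(1+4\sqrt y)]$. Since
\[(1+4\sqrt{y_+})(1+4\sqrt{y_-})\le(1+2\sqrt{2V})^2\le9(1+V)\le27n^2,\]
we obtain $e^{-s}I_n(s)\ge e^{-\Lambda(s)}/48n^2$. Now restrict Eq.~\eqref{JI} to $u\le(2n)^{-1/2}$. There $s\ge g^2(1-1/2n)$, and so $\Lambda(s)\le\Lambda(g^2)+n\ln(g^2/s)\le\Lambda(g^2)+\ln2$. Equation~\eqref{bessel} then yields $E_K^2\ge e^{-\Lambda(g^2)}/(107\,n^{5/2})$.

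For $g>n$ we have $\Lambda(g^2)\le1/2$, so the upper bound follows from $E_K\le1$. Also, $E_K$ is nondecreasing in $\lambda$, as one sees by rescaling $a$ in Eq.~\eqref{EK}. Its value at $g=n$ then gives $E_K^2\ge e^{-1/2}/(107\,n^{5/2})$. In all cases,
\begin{equation}\label{gauss}
\frac{e^{-\Lambda(g^2)}}{180\,n^{5/2}}\le E_K^2\le49\,n^2e^{-\Lambda(g^2)}\qquad\text{for all }g>0,\ K\ge0 .
\end{equation}
The order needed for a small error $D$ at probability $P$ is thus fixed by $\Lambda(g^2)=\ln(1/PD^2)+O(\ln n)$, uniformly in the coupling, in the range of Eq.~\eqref{main}. The exponent is $\Lambda\simeq n^2/2g^2$ for $n\ll g^2$, and $\Lambda\simeq n\ln(2n/eg^2)$ for $n\gg g^2$.

\subsection{General case: strong coupling}
Now let the probe be arbitrary, with no assumption on its moments. Let $\lambda,K\to\infty$ with $K/\lambda\to\kappa\in(0,\infty)$, where $|q|=\kappa$ has probability zero.

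Fix $\kappa'<\kappa$. Use the truncated Chebyshev expansion for $|q|\le\kappa'$, and $f_k(q)=0$ elsewhere. By Eq.~\eqref{shift}, the remainder in the first region is at most $2e^{\lambda\kappa'\sinh t-nt}/(1-e^{-t})$. This tends to zero if $t$ is so small that $\kappa'\sinh t<\kappa t$. Hence $\limsup E_K^2\le\mathrm{Prob}(|q|>\kappa')$. The same construction at fixed $\lambda$ shows that $E_K\to0$ as $K\to\infty$, for every probe.

For the converse, take the optimal $f$ and substitute $a=\sin(y/\lambda)$. The polynomial in Eq.~\eqref{EK} becomes a function of $y$ with frequencies in $[-K/\lambda,K/\lambda]$. Let $\zeta(y)$ be a normalized square-integrable function with frequencies in $[-\eta,\eta]$. Let $Q$ project on the frequencies of modulus greater than $\kappa+2\eta$. For large $\lambda$, $Q$ annihilates the product of $\zeta$ and the polynomial, so
\[
E_K^2\ge\int dy\,|\zeta(y)|^2\,\|r_{\sin(y/\lambda)}\|^2\ge\big\|Q\,[\zeta\,\psi_{\sin(y/\lambda)}]\big\|^2 ,
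\]
where the last norm includes the integral over $y$. By dominated convergence, $\zeta(y)\psi_{\sin(y/\lambda)}$ tends in this norm to $\zeta(y)e^{iy\hat q}\psi$. The components of the limit with $|q|>\kappa+3\eta$ are left unchanged by $Q$, and they are orthogonal to the others. Hence $\liminf E_K^2\ge\mathrm{Prob}(|q|>\kappa+3\eta)$. Letting $\eta\to0$ and $\kappa'\to\kappa$, we arrive at
\begin{equation}\label{strong}
E_K^2\to\mathrm{Prob}(|q|>\kappa).
\end{equation}
At strong coupling, the largest probability of a dark postselection is simply the weight of the probe at $\lambda|q|>K$.

\section{Observables with finitely many eigenvalues}
Let $R_{K,d}(P)$ be defined as $R_K(P)$, but for observables with at most $d\ge2$ distinct eigenvalues, whose positions are not given. We assume that $\hat q$ has finite moments of all orders, and that its distribution is not concentrated on finitely many points. The vectors $\hat q^j\psi$ are then linearly independent. Below, $\lambda$ is sufficiently small, and the positive constants $c,C$ depend only on $K$, $d$ and the probe.

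\emph{Upper bound.} Use interpolation at any fixed nodes. By Eq.~\eqref{HG}, $|\partial_a^jh_x(a)|\le C|x|^n(1+|x|)^{d-1}$ for $j<d$ and $|a|\le1$. Newton's interpolation formula at the eigenvalues writes $h_x(\hat A)$ as a polynomial in $\hat A$ of degree less than $d$. Its coefficients are bounded by a constant times these derivatives, however close the eigenvalues are. With $U=\max_{j<d}\|u_j\|$, we obtain
\begin{equation}\label{remd}
\|\Psi-\Phi\|^2=\overline{\big\|\hat F^{1/2}h_{\lambda q}(\hat A)|i\rangle\big\|^2}\le C\lambda^{2n}U^2 .
\end{equation}
Apply the same estimate with $d$ nodes, all equal to zero. It gives $\Psi=\sum_{j<d}(i\lambda)^ju_j\otimes\hat q^j\psi/j!+O(\lambda^dU)$. The Gram matrix of the vectors $\hat q^j\psi$, $j<d$, is positive definite, so $\|\Psi\|\ge c\lambda^{d-1}U$. The factor $U$ cancels in the ratio, and for \emph{every} experiment with $P_f>0$,
\begin{equation}\label{unif}
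D(\hat\rho,\hat\rho_K)\le C\lambda^{K+2-d}.
\end{equation}
Put $r=\min(n,d-1)$. Together with Eq.~\eqref{upper} and $D\le1$, this gives $R_{K,d}(P)\le C\lambda^n/\max(\sqrt P,\lambda^r)$.

\emph{Lower bound.} Let the probe be pure and $n\le2d-1$. Consider the map from $d$ real amplitudes $c_l$ and $d$ points $a_l\in(-1,1)$ to the moments $m_0,\dots,m_{2d-1}$. Its Jacobian is the confluent Vandermonde determinant $\pm\prod_lc_l\prod_{l<l'}(a_l-a_{l'})^4$. By the inverse function theorem, the moments can be varied independently near any configuration with distinct points and nonzero amplitudes.

Start from fixed distinct points and $c_l\propto1/\prod_{l'\ne l}(a_l-a_{l'})$, with $\sum_l|c_l|=1/2$. Then $m_0=\dots=m_{d-2}=0$. For some $\eta>0$ and every $t\in[0,\eta]$, we can set $m_0=t$ and shift $m_n$ by $\pm\eta$, while the other moments below order $2d$ stay fixed and $\sum_l|c_l|\le1$. The two resulting experiments have the same weak values up to order $K$. Taylor's formula gives, uniformly in $t$,
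\begin{equation}\label{pm}
\Psi_\pm=t\psi+O(\lambda^r),\qquad
\Psi_+-\Psi_-=2\eta\,\frac{(i\lambda\hat q)^n}{n!}\psi+O(\lambda^{n+1}).
\end{equation}
Take $t=2\sqrt P$, with $C\lambda^{2r}\le P\le\eta^2/4$ and $C$ large. Then $\sqrt P\le\|\Psi_\pm\|\le3\sqrt P$, and the direction of $\Psi_-$ is close to that of $\psi$. Since $\hat q^n\psi$ is not parallel to $\psi$, the component of $\Psi_+$ orthogonal to $\Psi_-$ has norm at least $c\lambda^n$. Hence $R_{K,d}(P)\ge c\lambda^n/\sqrt P$.

For $P<C\lambda^{2r}$, monotonicity in $P$ gives $R_{K,d}(P)\ge c\lambda^{n-r}$. For $\eta^2/4\le P\le1/2$, start instead from positive amplitudes with sum $0.9$, and shift only $m_n$. Then $\Psi_\pm=0.9\,\psi+O(\lambda)$, and the same argument gives $R_{K,d}(P)\ge c\lambda^n$. Altogether,
\begin{equation}\label{finite}
\frac{c\,\lambda^{K+1}}{\max(\sqrt P,\lambda^r)}\le R_{K,d}(P)\le\frac{C\,\lambda^{K+1}}{\max(\sqrt P,\lambda^r)},
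\qquad K\le2d-2,\quad0<P\le\tfrac12 .
\end{equation}

The remaining case is $K\ge2d-1$, where the error is zero. Indeed, with $\hat\Pi_a$ the eigenprojectors of $\hat A$, we have $\alpha_{j,k}=\sum_{a,a'}a^ja'^kG(a,a')$, where $G(a,a')=\Tr\{\hat\Pi_a\hat F\hat\Pi_{a'}\hat\rho_i\}$. Two experiments involve at most $2d$ eigenvalues in all. If their weak values agree up to order $2d-1$, the invertibility of the Vandermonde matrix forces their functions $G$ to agree, and $G$ determines $\hat\rho$.

Equation~\eqref{finite} shows that the error tends to zero with $\lambda$, uniformly over all postselections, if and only if $K\ge d-1$. Taking $d=K+2$ and using Eq.~\eqref{upper}, we also see that $R_K(P)$ is of the order of $\min\{1,\lambda^{K+1}/\sqrt P\}$ for all $P\le1/2$. This extends Eq.~\eqref{main} beyond $P_0/2$ at weak coupling, with constants that depend on $K$ and on the probe.

\section{Example: application to a spin 1}
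For a spin 1/2, Eq.~\eqref{unif} with $K=1$ and $d=2$ shows that the two-parameter formula of Ref.~\cite{DL} has an error $O(\lambda)$ for all pre- and postselections. This accounts for the agreement found there. The situation changes with a third eigenvalue.

Let $\hat A=\hat S_z$ for a spin 1. Let the probe have a real, centered Gaussian wave function, with $[\hat q,\hat p]=i$ and $\Delta p=1/(2\Delta q)$. In the basis $a=1,0,-1$, take the pre- and postselected states
\[
|i\rangle=\tfrac12(1,\sqrt2,1),\qquad
|f\rangle=\frac{(1+\epsilon,-\sqrt2,1-\epsilon)}{\sqrt{4+2\epsilon^2}},
\]
with $\epsilon$ real. They are orthogonal, so $\alpha_{0,k}=0$ for all $k$, while $\alpha_{1,1}=\epsilon^2/(4+2\epsilon^2)$. Every coefficient of the second-order expansion is thus even in $\epsilon$, and that expansion predicts $\langle p\rangle=0$.

The exact vector is $\Psi=H(\hat q)\psi/\sqrt{4+2\epsilon^2}$, with $H(q)=\cos\lambda q-1+i\epsilon\sin\lambda q$. Since $\psi$ is real,
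\begin{equation}
\langle p\rangle=\frac{\overline{\mathrm{Im}(H^*H')}}{\overline{|H|^2}}
=\frac{2\lambda\epsilon\,(1-e^{-g^2/2})}{3-4e^{-g^2/2}+e^{-2g^2}+\epsilon^2(1-e^{-2g^2})}.
\end{equation}
For $\epsilon=\pm\sqrt3\,g/2$ and $g\to0$, this gives
\begin{equation}
\langle p\rangle\to\pm\frac{\Delta p}{\sqrt3}.
\end{equation}
The two average outputs differ by more than the width of the pointer, however weak the coupling. The postselection probability is $P_f\simeq3g^4/8\simeq2E_1^2$, at the threshold found above. What distinguishes the two experiments is $\alpha_{1,2}/\alpha_{1,1}$, which is proportional to the orthogonal weak value of Ref.~\cite{WuLi}.

Exact orthogonality is not essential. Mix into the preselection an arbitrarily small amount of the eigenstate $a=0$. Then $\alpha_{0,0}>0$, and $A^w$, $B^w$, $C^w$ are finite and the same for both signs of $\epsilon$, while the averages change arbitrarily little. Hence no function of these three parameters describes a spin 1 over the whole range of postselection. By Eq.~\eqref{unif}, the order $K=2$ restores a uniform error $O(\lambda)$.

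\section{Conclusions}
We have shown that the weak values up to order $K$ give the full counting statistics of any observable of the probe through Eq.~\eqref{ZK}, at any coupling, with error at most $E_K/\sqrt{P_f}$. The obstruction to a better formula is a postselection that these weak values do not register, and its largest probability is exactly $E_K^2$. This threshold is given by Eq.~\eqref{epsK} at weak coupling and by Eq.~\eqref{strong} at strong coupling, and it is bounded on both sides by Eq.~\eqref{gauss} for a Gaussian probe. With $d$ eigenvalues the optimal error is given by Eq.~\eqref{finite}.

The lower bounds concern the worst case, and a particular experiment may be described more accurately. For mixed probes we have proved only the weaker lower bound \eqref{fixed}, and unbounded observables $\hat A$ are not covered. On the other hand, the proofs of Eqs.~\eqref{main} and \eqref{dark} use only the continuity of $a\mapsto\psi_a$. They apply to the nondemolition interactions of finite duration of Ref.~\cite{DLE}, once $f_k(\hat q)\psi$ is replaced by an arbitrary vector and $\overline{e^{2i\lambda q}}$ by $\langle\psi_{-1}|\psi_1\rangle$.

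\end{document}
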